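\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\dist}{\operatorname{dist}}

\title{Lagarias's conjecture on the growth of best approximations\\ for an arbitrary planar norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The denominators of the convergents of an irrational number grow at least as fast as the powers of the golden ratio. For best simultaneous approximations in dimension two, Lagarias conjectured in 1982 that the least possible growth rate is the real root $\eta=1.3247\ldots$ of $\eta^3=\eta+1$. The best known lower bound is $1.2720\ldots$, due to Lagarias for the maximum norm and to Shatunov for the Euclidean norm. We prove the lower bound $\eta$ for every norm on $\R^2$ and every full-rank lattice. It is attained for the Euclidean norm and for all norms near it, including the $\ell_p$-norms with $3/2\leq p\leq3$. The proof uses the cone lemma of Mironov and Musin to determine how the inequality $q_n\geq q_{n-2}+q_{n-3}$ can fail, and then shows that the resulting losses cannot accumulate.
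\end{abstract}

\section{Introduction}

Let $L\subset\R^d$ be a full-rank lattice, let $\|\cdot\|$ be a norm on $\R^d$, and let $\theta\in\R^d\setminus\mathbb QL$. A positive integer $q$ is a \emph{best approximation denominator} of $\theta$ if $\dist(q\theta,L)<\dist(q'\theta,L)$ for all integers $q'$ with $1\leq q'<q$. These denominators form an infinite sequence $q_1<q_2<\cdots$. Its least possible growth rate is
\[
 G(\|\cdot\|,L)=\inf_{\theta\notin\mathbb QL}\ \liminf_{n\to\infty}q_n^{1/n}.
\]
In dimension one, continued fractions give $q_{n+2}\geq q_{n+1}+q_n$, and $G$ is the golden ratio $\tau$.

From now on $d=2$. Lagarias~\cite{Lagarias} proved that $q_{n+8}\geq2q_{n+1}+q_n$ for every norm, so that $G\geq1.162$. For the maximum norm he proved $G\geq\sqrt\tau=1.2720\ldots$. Let $\eta=1.3247\ldots$ be the real root of
\[
 \eta^3=\eta+1 .
\]
Brentjes~\cite{Brentjes} gave an example with growth rate $\eta$, and Lagarias conjectured that this is the least possible rate; see~\cite{Lagarias} and, for the Euclidean formulation, \cite[Section~1]{Ermakov}.

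Later improvements concern the Euclidean norm. Romanov~\cite{Romanov} proved $q_{n+4}\geq q_{n+1}+q_n$, which gives $G\geq1.2207$, and Ermakov~\cite{Ermakov} raised the bound to $1.2280$ with the help of a computer. In 2026, Shulga~\cite{Shulga} obtained $2^{1/3}=1.2599\ldots$, and Shatunov~\cite{Shatunov} then obtained $\sqrt\tau$. Williams~\cite{Williams} had reached $\sqrt\tau$ for the related chains of minima in complex cubic lattices. Meanwhile, Mironov and Musin~\cite{MM} extended the five distance theorem of Haynes and Marklof~\cite{HM} to all planar norms by means of a cone lemma, which is the starting point of this paper.

We prove the conjectured bound with no restriction on the norm.

\begin{theorem}\label{thm:main}
Let $\|\cdot\|$ be an arbitrary norm on $\R^2$, let $L\subset\R^2$ be a full-rank lattice, and let $\theta\in\R^2\setminus\mathbb QL$. Then there is $C>0$ such that $q_n\geq C\eta^n$ for all $n$. In particular,
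\[
 G(\|\cdot\|,L)\geq\eta .
\]
\end{theorem}

Equality holds on an open set of norms.

\begin{theorem}\label{thm:sharp}
Suppose that $|v|\leq\|v\|\leq\kappa|v|$ for all $v\in\R^2$, where $|\cdot|$ is an inner-product norm and $\kappa<\sqrt\eta$. Then for every full-rank lattice $L$ there is $\theta\notin\mathbb QL$ such that $q_{n+3}=q_{n+1}+q_n$ for all large $n$. Consequently,
\[
 G(\|\cdot\|,L)=\eta .
\]
\end{theorem}

Since $2^{1/6}<\sqrt\eta$, this covers the $\ell_p$-norms with $3/2\leq p\leq3$.

The proof of Theorem~\ref{thm:main} takes its main geometric idea from~\cite{MM}: an alternating sum of well separated vectors in a normed plane is short, whereas a lattice vector with a small denominator cannot be short. We use this to show that $q_n<q_{n-2}+q_{n-3}$ forces four consecutive approximation vectors to form a parallelogram. In the Euclidean plane, this parallelogram already appears as one of the cases in Ermakov's argument. The loss at such an index is usually covered by a surplus at one of the five preceding indices. The exceptions occur only for non-Euclidean norms, and we show that their losses are recovered later, before more than two of them can build up. As in~\cite{MM}, a perturbation reduces the problem to strictly convex norms.

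For Theorem~\ref{thm:sharp} we use the field $\mathbb Q(\eta)$ of Brentjes's example, with an integral basis chosen to fit the lattice.

\section{The cone lemma and auxiliary lemmas}

In this section we work in a normed plane. We write $\pos(u,u')$ for the set of nonnegative combinations of $u$ and $u'$. A \emph{norming functional} of $u\neq0$ is a linear functional $f$ with $f(u)=\|u\|$ and $|f|\leq\|\cdot\|$.

\begin{lemma}[Cone lemma, {\cite[Lemma~6]{MM}}]\label{lem:cone}
Let the norm be strictly convex. Suppose that $0<\|x\|<\|y\|<\|z\|$, $x\in\pos(y,z)$, $\|x-y\|>\|y\|$ and $\|x-z\|>\|z\|$. Then $\|x-y-z\|<\|z\|$.
\end{lemma}

We need a companion statement for four points. A Euclidean argument of the same kind is given in \cite[Lemmas~1 and~3]{Ermakov}.

\begin{lemma}[Four-point lemma]\label{lem:four}
Let four points have norms at most $\rho$, with at most one norm equal to $\rho$, and mutual distances at least $\rho$. Then they lie on distinct rays from the origin. If they are numbered $P_1,\dots,P_4$ in cyclic order around the origin, then
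\[
 \|P_1-P_2+P_3-P_4\|<\rho .
\]
\end{lemma}

\begin{proof}
If $P=\lambda P_i+\mu P_j$ with $i\neq j$ and $\lambda,\mu\in[0,1]$, the triangle inequality gives
\[
 \|P-P_i\|+\|P-P_j\|\leq\|P_i\|+\|P_j\|<2\rho .
\]
The convex hull of $0$ and three of the points is a union of triangles $0P_iP_j$. Hence each point of this hull is at distance less than $\rho$ from one of the three, and the fourth point lies outside it. Thus all four points are vertices of the convex hull of $0,P_1,\dots,P_4$. They therefore lie on distinct rays and form a convex quadrilateral in the stated order.

In each pair of opposite sides, one side has adjacent Euclidean angles with sum at least $\pi$. After a cyclic renumbering, these sides are $P_1P_2$ and $P_2P_3$. Then $P=P_1-P_2+P_3$ lies in the angles of the quadrilateral at $P_1$ and $P_3$, and hence in the triangle $P_1P_3P_4$. Its distances from $P_1$ and $P_3$ are at least $\rho$, so $\|P-P_4\|<\rho$.
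\end{proof}

\begin{lemma}[Splitting]\label{lem:split}
Let $u,u'$ be linearly independent. If $w_1,\dots,w_k\in\pos(u,u')$ and $\sum w_i=u+u'$, then $\sum\|w_i\|\leq\|u\|+\|u'\|$.
\end{lemma}

\begin{proof}
Write $w_i=\lambda_iu+\mu_iu'$. Then $\sum\lambda_i=\sum\mu_i=1$ and $\|w_i\|\leq\lambda_i\|u\|+\mu_i\|u'\|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We first work under a genericity assumption. We describe the indices at which the inequality $q_n\geq q_{n-2}+q_{n-3}$ fails, study the approximations before and after them, and add up the gains and losses. The assumption is removed in the last subsection.

\subsection{Slow indices}\label{sec:slow}

Consider the lattice
\[
 \Lambda=\{(k,k\theta+\ell):k\in\Z,\ \ell\in L\}\subset\R\times\R^2 .
\]
For $w=(k,v)$ we call $q(w)=k$ the \emph{height} and $v$ the \emph{projection} of $w$. Norms, cones and planar functionals are applied to vectors of $\Lambda$ through their projections, and $w\doteq w'$ means that the projections are equal. Until Section~\ref{sec:remove} we assume that the data are \emph{generic}:
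\begin{itemize}
\item the norm is strictly convex;
\item any two linearly independent vectors of $\Lambda$ have linearly independent projections;
\item for $w,w'\in\Lambda$, the equality $\|w\|=\|w'\|$ implies $w'=\pm w$.
\end{itemize}

Let $z_n\in\Lambda$ be a shortest vector of height $q_n$, and put $r_n=\|z_n\|$. The vectors $z_n$ are primitive, and $r_n$ decreases strictly to zero. We discard finitely many terms and renumber, so that $3r_1$ is less than the norm of every nonzero vector of $L$. Then
\begin{equation}\label{eq:record}
 w\in\Lambda\setminus\{0\},\quad |q(w)|<q_{n+1}\quad\Longrightarrow\quad\|w\|\geq r_n .
\end{equation}
Put
\[
 \eps_n=q_n-q_{n-2}-q_{n-3}.
\]
By the condition on $r_1$, the equality $\eps_n=0$ implies $z_n=z_{n-2}+z_{n-3}$. We call $n$ \emph{slow} if $\eps_n<0$. Only slow indices greater than $20$ will be considered, so all earlier terms that we use exist. To simplify formulas, we often shift the numbering so that the index under discussion is $3$.

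\begin{lemma}\label{lem:short}
Suppose that $q_2<q_0+q_1$, and put $t=z_0+z_1-z_2$.
\begin{enumerate}
\item[(a)] Every $w\in\Lambda$ with $\|w\|<r_0$ and $0<q(w)<q_0+q_1$ is one of
\[
 z_1,\qquad z_2,\qquad z_1+z_2-z_0,\qquad z_0+z_2-z_1,\qquad z_1+t .
\]
\item[(b)] If also $q_3<q_1+q_2$, then either $z_3=z_1+z_2-z_0$, or one of the vectors
\[
 z_3-z_0,\qquad z_3-z_1,\qquad z_3-(z_0+z_2-z_1)
\]
has norm less than $r_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $w$ is none of the first four vectors. By \eqref{eq:record}, we have $q(w)\geq q_1$, and the mutual distances of $z_0,z_1,z_2,w$ are at least $r_0$. The alternating sums $(w-z_1)-(z_2-z_0)$ and $(w-z_0)-(z_2-z_1)$ are nonzero and have heights in $(-q_1,q_1)$, so their norms are at least $r_0$. By Lemma~\ref{lem:four}, the remaining alternating sum satisfies $\|w-t\|<r_0$.

Since $0<q(t)<q_0$, the vector $w-t$ satisfies the hypotheses of (a), and $\|t\|\geq r_0$. If $w-t$ were none of the first four vectors, we would get $\|w-2t\|<r_0$ and hence $\|t\|<r_0$. Thus $w$ is one of $z_1+t$, $z_0+z_1$, $2z_1$, $2z_0$. The second and third are too high, and the fourth is too long.

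(b) Suppose that the three vectors have norms at least $r_0$. The other differences of $z_0,\dots,z_3$ have heights in $(-q_1,q_1)$, so Lemma~\ref{lem:four} applies to these four points. By assumption, $z_3$ is not opposite to $z_1$ in the cyclic order.

If $z_3$ is opposite to $z_2$, then $z_j\in\pos(z_0,z_1)$ for $j=2$ or $j=3$. Genericity gives $\|z_j-z_0\|>r_0$, so the cone lemma yields $\|z_j-z_0-z_1\|<r_0$. This vector has height in $(-q_1,q_1)$ and therefore vanishes. But then $\|z_j-z_0\|=r_1<r_0$, a contradiction.

Hence $z_3$ is opposite to $z_0$. The vector $(z_3-z_2)-(z_1-z_0)$ has norm less than $r_0$ and height in $(-q_1,q_1)$, so it is zero.
\end{proof}

\begin{proposition}\label{prop:slow}
If $3$ is slow, then $z_0+z_3=z_1+z_2$ and $q_2<2q_0$. No two consecutive indices are slow.
\end{proposition}

\begin{proof}
If $q_3<q_0+q_1$, the three vectors in Lemma~\ref{lem:short}(b) have heights in $(0,q_1)$. This gives the relation, and then $\eps_3=q_2-2q_0$. If $2$ were also slow, we would have $2(z_2-z_0)=z_3-z_{-1}$. Then $\|z_2-z_0\|<r_{-1}$ and $q_2-q_0<q_0$, contrary to \eqref{eq:record}.
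\end{proof}

\subsection{The approximations before a slow index}

Let $3$ be slow. We attach to it the vectors
\begin{gather*}
 a=z_1-z_0=z_3-z_2,\qquad b=z_2-z_0=z_3-z_1,\qquad c=b-a=z_2-z_1,\\
 g=z_1-b,\qquad h=z_0-b,\qquad s=z_1+z_2 .
\end{gather*}
The heights $\alpha,\gamma,\delta$ of $a,c,h$ are positive. With $\beta=q(b)=\alpha+\gamma$, we have
\[
 q(g)=\alpha+\delta,\quad q_0=\beta+\delta,\quad q_1=q_0+\alpha,\quad q_2=q_0+\beta,\quad q_3=q_1+\beta,\quad\eps_3=-\delta .
\]
Put $A=\|a\|$ and $B=\|b\|$. By \eqref{eq:record} and the triangle inequality,
\begin{equation}\label{eq:basic}
 r_0<A\leq r_2+r_3,\qquad r_0<r_{-1}\leq B,\qquad \|g\|\geq2B-r_3,\qquad 2B-r_2\leq\|h\|<2B .
\end{equation}
Let $\varphi$ and $\psi$ be norming functionals of $a$ and $b$. Since $A,B>r_0$,
\begin{equation}\label{eq:signs}
 \varphi(z_0),\varphi(z_2)<0<\varphi(z_1),\varphi(z_3),\qquad
 \psi(z_0),\psi(z_1)<0<\psi(z_2),\psi(z_3).
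\end{equation}
Hence $|\varphi(b)|<A$ and $|\psi(a)|<B$. In particular, the projections of $a$ and $b$ are independent, and we may write
\[
 z_0\doteq-xa-yb .
\]
Below, identities involving $x$ and $y$ are checked by expanding in the basis $a,b$.

\begin{lemma}\label{lem:basis}
We have $0<x,y<1$ and $x+y>1$. The vectors $z_0,a,b$ form a basis of $\Lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq:signs}, the line $\varphi=0$ crosses one pair of opposite sides of the parallelogram $z_0z_1z_3z_2$, and the line $\psi=0$ crosses the other pair. So the origin is an interior point, that is, $0<x,y<1$. Next,
\[
 (1-x-y)z_3\doteq(1-y)z_1+(1-x)z_2 .
\]
Genericity excludes $x+y=1$. If $x+y<1$, the cone lemma applied to $z_3,z_2,z_1$ gives $r_0<r_1$, which is false.

The vector $z_0+xa+yb$ has zero projection and positive height, so $z_0,a,b$ are independent. Let $\Lambda'$ be the lattice they generate. Every class of $\Lambda/\Lambda'$ contains a vector $w=\lambda_0s/2+\lambda_1a+\lambda_2b$ with all $|\lambda_i|\leq1/2$. It lies in the parallelepiped with vertices $(\pm s\pm a\pm b)/2$ and is not a vertex. These vertices are $\pm z_0,\dots,\pm z_3$, so $\|w\|<r_0$ and $|q(w)|<q_0+q_1$. By \eqref{eq:record} and Lemma~\ref{lem:short}(a), $w\in\Lambda'$.
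\end{proof}

Comparing slopes in the basis $a,b$, we see that the rays through
\begin{equation}\label{eq:order}
 -z_0,\quad a,\quad-z_2,\quad-c,\quad z_1,\quad g,\quad-b,\quad z_0
\end{equation}
occur in this order within a half-turn. Unless stated otherwise, the inclusions needed for Lemma~\ref{lem:split} are read from this list.

\begin{proposition}\label{prop:past}
Every $z_i$ with $\alpha<q_i<q_0$ is one of $b,c,g,h$. Moreover $z_{-1}\notin\{g,h\}$, and if $q_{-2}>\alpha$, then $z_{-1}=b$.
\end{proposition}

\begin{proof}
Since $2$ is not slow, $q_{-1}\leq\beta$. By \eqref{eq:record}, it is therefore enough for the first assertion to find all nonzero $w\in\Lambda$ with
\[
 |q(w)|\leq\beta,\qquad\|w\|<A .
\]
Write $w=kz_0+ia+jb$. Since $w$ is not a multiple of $a$, we may choose its sign so that $k\geq0$, and $j\leq-1$ if $k=0$.

\emph{Case 1: $j\geq0$.} Then $k\geq1$, so $-i\alpha>j\beta$ and $i+j\leq-1$. Hence $\varphi(w)\leq(i+j)A\leq-A$, a contradiction.

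\emph{Case 2: $i,j\leq-1$.} The bound on the height forces $k\geq1$. Let $\chi$ be a norming functional of $-z_0$. Since $r_1,r_2<r_0$, both $\chi(a)$ and $\chi(b)$ are positive, and their sum exceeds $x\chi(a)+y\chi(b)=r_0$. Hence $-\chi(w)>2r_0>A$, a contradiction.

\emph{Case 3: $j\leq-1$ and $0\leq i\leq k$.} Here $w=(k-i)z_0+iz_1+jb$, so $\psi(w)\leq jB$. As $A<2B$, we get $j=-1$. The bound on the height gives $k\leq1$, and so $w\in\{-b,h,g\}$.

\emph{Case 4: $j\leq-1$ and $i>k$.} Write $w=kz_1+ma-lb$ with $m,l\geq1$. Suppose first that $my<l(1-x)$. Then $l>m$, and the bound on the height forces $k\geq1$. We have
\[
 w\doteq\Bigl(k+\frac m{1-x}\Bigr)z_1-\Bigl(l-\frac{my}{1-x}\Bigr)b .
\]
A norming functional of $z_1$ is negative at $b$, because $r_3<r_1$. Hence $\|w\|>2r_1>A$, a contradiction.

Thus $my\geq l(1-x)$, and $w\doteq\lambda a+\mu z_1$ with $\lambda\geq0$ and $\mu=k+l/y>1$. It follows that $w-z_1\in\pos(a,w)$ and $a\in\pos(-z_0,w)$. Lemma~\ref{lem:split}, applied to $w+(-z_0)=a+(w-z_1)$, gives $\|w-z_1\|<r_0$. By Lemma~\ref{lem:short}(a), applied to $z_1-w$, the vector $w$ is one of $-c$, $-b$, $2a-b$, $-g$. The third is excluded by $\varphi(2a-b)>A$.

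This proves the first assertion. By \eqref{eq:basic}, both $g$ and $h$ are longer than $z_{-1}$. Finally, suppose that $q_{-2}>\alpha$ and $z_{-1}=c$. Then $z_{-2}\in\{g,h\}$. Splitting $(-c)+(-z_0)=a+(-z_2)$ gives
\[
 A\leq\|c\|+r_0-r_2<2B-r_2\leq r_{-2},
\]
contrary to \eqref{eq:record}.
\end{proof}

The \emph{word} of the slow index $3$ is the list $(z_{-1},z_{-2},\dots)$ of all terms with heights in $(\alpha,q_0)$. We call the index \emph{exceptional} if its word contains $g$, and \emph{ordinary} otherwise. The word of an ordinary index $m$ has length at most three. Put
\[
 J(m)=\{m-2\},\qquad\{m-2,m-3\},\qquad\{m-2,m-3,m-5\}
\]
when this length is at most one, two, or three, respectively.

\begin{lemma}\label{lem:ordinary}
The sets $J(m)$ are pairwise disjoint, and each ordinary index $m$ has the following properties.
\begin{enumerate}
\item[(a)] $-\eps_m\leq\sum_{j\in J(m)}\max(\eps_j,0)$.
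\item[(b)] If $m-5\in J(m)$, then $\eps_{m-3}\geq q_{m-7}$.
\item[(c)] If $m-3\in J(m)$ and $\eps_{m-4}=0$, then $\eps_{m-3}=q_{m-7}$, $\eps_{m-2}\geq q_{m-7}$ and $\eps_m=-q_{m-5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $m=3$. All terms that precede those of the word have height at most $\alpha$; in particular $q_{-4}\leq\alpha$. If the word has length at most one, then $\eps_1\geq q_1-\beta-\alpha=\delta$. The other words give the following table.
\[
\begin{array}{c|llll}
(b,h)&\eps_1=\alpha&\eps_0\geq\gamma&&\\
(b,h,c)&\eps_1=\alpha&\eps_0=\alpha&&\eps_{-2}\geq\delta-2\alpha\\
(b,c)&&\eps_0\geq\delta&\eps_{-1}>0&\\
(b,c,h)&\eps_1=\alpha+\delta-\gamma&\eps_0=\alpha&\eps_{-1}>0&\eps_{-2}\geq\gamma-2\alpha
\end{array}
\]
In the first row $\delta<\alpha+\gamma$, so (a) and (b) follow. Under the hypotheses of (c) we are in one of the first two rows. Then $\delta=q_{-2}$, $\eps_1=\alpha$ and $\eps_0=q_{-1}-q_{-3}=q_{-4}$.

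Suppose that $J(3)$ meets $J(m)$ for some $m<3$. Since $2$ is not slow, the word of $3$ has length three and $m\in\{0,1\}$. By the table, $m=1$ and the word is $(b,c,h)$. But then $q_{-1}-q_{-2}=\alpha\geq q_{-4}$, so the word of $1$ has length one. Thus $J(1)=\{-1\}$, which does not meet $J(3)$.
\end{proof}

\begin{remark}
An inner-product norm has no exceptional indices. Indeed, an exceptional index has $\|g\|<A$, whereas the parallelogram law gives
\[
 \|g\|^2-A^2=3B^2+\|s\|^2+r_1^2-r_0^2-r_2^2-2r_3^2>0 .
\]
For these norms the next subsection is not needed.
\end{remark}

\subsection{The approximations after an exceptional index}\label{sec:future}

Let $3$ be exceptional. Proposition~\ref{prop:past} and \eqref{eq:record} give
\begin{equation}\label{eq:exc}
 z_{-1}=b,\qquad B<\|g\|<A,\qquad\delta<\gamma,\qquad\alpha\geq q_{-5},\qquad\eps_1\leq0=\eps_2 .
\end{equation}

\begin{lemma}\label{lem:exc}
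We have $2x+y<2$ and
\[
 \|s\|<r_3,\qquad\|s\|\leq\|s+z_2\|,\qquad\|s\|\leq\|2s-a\| .
\]
If $y>x$ and $2\|s\|>B$, then $\|g\|>3B/2$.
\end{lemma}

\begin{proof}
From $-xa\doteq(1-y)z_0+yz_2$ we get
\begin{equation}\label{eq:xA}
 xA\leq(1-y)r_0+yr_2<r_0 .
\end{equation}
The identity $-(x+y)b\doteq xg+(1-x)z_0$ now gives $(x+y)B<(2-x)r_0$, so $2x+y<2$. Splitting $g+a=2z_1+(-z_2)$ gives $A>3r_2/2$.

Suppose that $x\geq y$. The identity $(1+y)z_1\doteq yg+(1-x)a$ gives $(1+y)r_1<(1+y-x)A$, and \eqref{eq:basic} gives $2r_0<A+r_3$. Hence $r_2<2r_3$ and, by \eqref{eq:xA},
\[
 2xA<(1-y)(A+r_1)+2yr_1<(2-x)A .
\]
So $x<2/3$. Now
\[
 s\doteq\mu z_2-\nu z_3,\qquad\mu=\frac{x-y}{1-y}\geq0,\qquad\nu=\frac{x+y-1}{1-y}>0,\qquad2\mu+\nu<1 .
\]
Therefore $\|s\|<r_3$. Since $\varphi(s)<0$, we have $\|2s-a\|>A>\|s\|$. Both $-\varphi(z_2)$ and $\varphi(z_3)$ are at least $A-r_2>r_2/2$, so
\[
 \|s+z_2\|\geq(1+\mu+\nu)r_2/2\geq(\mu+\nu)r_2\geq\|s\| .
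\]

Suppose that $y>x$. Then $ys\doteq(x+y-1)z_0+(y-x)z_1$, so $s$ lies in $\pos(z_1,g)$ or in $\pos(g,z_0)$. In the first case, splitting $g+a=2s+3(-z_2)$ gives $2\|s\|+3r_2<2A$. Hence $2\|s\|<r_3<B$ and $A>4\|s\|$, which imply all the assertions. In the second case, splitting $g+z_0=s+2(-b)$ gives
\[
 \|s\|<\|g\|-B<A-B .
\]
This proves the last assertion of the lemma. The others follow from $A-B<r_3$ and
\begin{align*}
 \|s+z_2\|&\geq2r_2-r_1>A-B,\\
 \|2s-a\|&\geq\|z_1+z_3-2a\|-\|s\|>2(A-B)-\|s\| .\qedhere
\end{align*}
\end{proof}

Since $\|s\|<r_3$ and $4$ is not slow, we have $\eps_4=0$ and $z_4=s$. Let $n\geq5$ be the first index after $3$ with $\eps_n\neq0$, if there is one. We call it the \emph{exit} of the exceptional index. Extend $u_1=z_1$, $u_2=z_2$, $u_3=z_3$ to a two-sided sequence by $u_{j+3}=u_{j+1}+u_j$. Then $u_{j+5}=u_{j+4}+u_j$, and
\begin{equation}\label{eq:u}
 u_j=z_j\quad(1\leq j<n),\qquad u_0=b,\quad u_{-1}=z_0,\quad u_{-2}=a,\quad u_{-3}=c,\quad u_{-4}=g .
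\end{equation}

\begin{proposition}\label{prop:exit}
If $\eps_n>0$, then one of the following holds:
\begin{enumerate}
\item[(F)] $q_n\geq q_{n-1}+q_{n-2}$;
\item[(N)] $n\geq6$, $q_n=q_{n-1}+q_{n-3}$ and $\eps_{n+1}\geq q_{n-4}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Shift the numbering so that the exit is $3$; the letter $n$ keeps its old value. Put $t=z_0+z_1-z_2$. Then $z_2=z_0+z_{-1}$ and $q_2<2q_0$. By \eqref{eq:exc} and \eqref{eq:u},
\begin{equation}\label{eq:t}
 r_{-1}<\|t\|<\|z_1-z_0\|,\qquad\text{and}\qquad\|t\|<\|z_1-z_2\|\quad\text{if }n\geq6 .
\end{equation}
Assume that (F) fails.

\emph{The vector $z_3$.} We have $z_3\neq z_1+z_2-z_0$, since $\eps_3>0$. The three vectors of Lemma~\ref{lem:short}(b) have heights in $(0,q_0+q_1)$, and $z_1+t=2t+z_{-1}$ has norm greater than $r_0$. Hence Lemma~\ref{lem:short} gives
\[
 z_3\in\{z_0,\ z_1,\ z_0+z_2-z_1\}+\{z_1,\ z_2,\ z_1+z_2-z_0,\ z_0+z_2-z_1\}.
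\]
Since $z_3$ is primitive and $q_0+q_1<q_3<q_1+q_2$, it is one of
\[
 z_0+z_2,\qquad z_0+2z_2-z_1,\qquad3z_0-t .
\]
The last is too long, because $\|t\|<2r_0$. If $n=5$, the first two are the vectors $s+z_2$ and $2s-a$ of Lemma~\ref{lem:exc}, and that lemma excludes them. Thus $n\geq6$.

Let $f$ be a norming functional of $z_1-z_2$. By \eqref{eq:t}, the numbers
\[
 f_0=-f(z_0),\qquad f_1=f(z_1),\qquad f_2=-f(z_2)
\]
are positive, and $f_1+f_2>r_0$. Consequently
\begin{equation}\label{eq:long}
 \|z_0+2z_2-z_1\|>r_0,
\end{equation}
and so $z_3=z_0+z_2$.

\emph{The position of $z_2$.} Write $z_2\doteq-\lambda z_0-\mu z_1$, so that $\mu f_1=\lambda f_0+f_2$. We claim that
\begin{equation}\label{eq:lm}
 0<\mu\leq1,\qquad\mu<\lambda .
\end{equation}
If $\mu\leq0$, then $\lambda<0$ and $z_2\in\pos(z_0,z_1)$, and the cone lemma gives $\|t\|<r_0$. Hence $\mu>0$. Also $\lambda<1+\mu$, since $\lambda r_0\leq\mu r_1+r_2$. Consider the convex function $F(\xi)=\|\xi z_0+z_1\|$ at the points
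\[
 \xi_1=\frac{\lambda-1}\mu<\xi_2=\frac\lambda{1+\mu}<\xi_3=\frac{1+\lambda}{1+\mu},\qquad\xi_4=\frac\lambda\mu>\xi_1 .
\]
The inequalities $r_3<r_2$ and $\|t\|<\|z_1-z_2\|$ say that $F(\xi_1)<F(\xi_4)$ and $F(\xi_3)<F(\xi_2)$. By convexity, $F\leq F(\xi_1)$ on $[\xi_1,\xi_3]$. So $\xi_4>\xi_3$, which means $\lambda>\mu$. Now $\xi_1<1<\xi_4$, and \eqref{eq:record} gives $r_2\leq F(1)\leq F(\xi_4)=r_2/\mu$. This proves \eqref{eq:lm}.

\emph{The vector $z_4$.} Suppose that $\eps_4<q_{-1}$, that is, $q_4<q_1+2q_2-q_0$. This is less than $q_2+q_3$, so Lemma~\ref{lem:short} applies to $z_1,\dots,z_4$. By \eqref{eq:long}, $z_4\neq z_2+z_3-z_1$. Hence one of
\[
 z_4-z_1,\qquad z_4-z_2,\qquad z_4-z_0-z_1
\]
has norm less than $r_1$. Their heights are positive and less than $q_3$, $q_1+q_2-q_0$ and $q_2$, respectively. By Lemma~\ref{lem:short}(a), a vector of norm less than $r_1$ and height in $(0,q_3)$ is one of $z_2$, $z_1+z_2-z_0$, $z_0+z_1$, listed by increasing height. As $z_4\neq2z_2$, three possibilities remain.

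If $z_4=2z_1+z_2-z_0$, then $2(z_1-z_0)=z_4-z_3$, contrary to \eqref{eq:t}.

If $z_4=z_0+2z_1$, then \eqref{eq:lm} gives $f_1\geq f_0+f_2$. So $f(z_4)\geq f_1+f_2>r_0$, which is impossible.

If $z_4=z_1+z_2$, then $-\lambda z_0\doteq(1-\mu)z_2+\mu z_4$, and so $\lambda<1$. A norming functional $\chi$ of $-z_2$ is positive at $z_0$ and $z_1$, because $r_3,r_4<r_2$. Therefore
\[
 \|t\|\geq\chi(\lambda z_0+\mu z_1-z_2)=2r_2>\|z_4-z_3\|=\|z_1-z_0\|,
\]
again contrary to \eqref{eq:t}. Thus (N) holds.
\end{proof}

\begin{proposition}\label{prop:chain}
If $\eps_n<0$, then $n\geq10$, the index $n$ is exceptional, and $2r_{n+1}\leq r_{n-4}$.
\end{proposition}

\begin{proof}
If $5$ were slow, the vectors $a,b,c,g,h$ attached to it would be $a,z_1,z_0,b,c$. The term $g$ has height in $(\alpha,q_2)$ and is none of these, contrary to Proposition~\ref{prop:past}. Hence $k=n-4\geq2$.

Now shift the numbering so that the exit is $3$. For the rest of the proof, $a,b,c,g,h,s,x,y$ belong to this later slow index. Let $p_j=u_{j+k+1}$ and $N_j=\|p_j\|$. Then $p_j=z_j$ for $-k\leq j\leq2$, and running the recurrence backwards gives
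\begin{gather*}
 p_{-1}=b,\quad p_{-2}=g,\quad p_{-3}=c,\quad p_{-4}=a,\quad p_{-5}=h,\quad p_{-6}=b-g,\quad p_{-7}=g-c,\\
 p_{-8}=c-a,\quad p_{-9}=z_3-2z_0,\quad p_{-10}=s-4b=g+h-b,\quad p_{-12}=z_2-4c .
\end{gather*}
In particular $z_{-2}=g$, so the index is exceptional. For the earlier exceptional index, \eqref{eq:exc} and \eqref{eq:u} state that
\begin{equation}\label{eq:chain}
 N_{-k-3}>N_{-k-5}>N_{-k-1}>N_{-k-2}>N_{-k}>N_{-k+1}>\dots>N_2 .
\end{equation}
If $k\geq3$, then $\|g\|<\|c\|$. The identity $(x+y)z_1\doteq(x+y-1)g-(1-x)c$ then gives $(x+y)r_1\leq y\|c\|<2yr_1$, so
\begin{equation}\label{eq:yx}
 y>x\quad\text{and}\quad y>1/2\qquad(k\geq3).
\end{equation}
We show that each of the following cases contradicts \eqref{eq:chain}.

\emph{The case $k=2$.} Here $\|c\|>A$. We have $p_{-7}\doteq(2-x)a-(2+y)b$, and $2x+y<2$ shows that $-c,z_1\in\pos(a,p_{-7})$. Splitting $a+p_{-7}=z_1+2(-c)$ gives
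\[
 N_{-7}>A+r_1>\|g\|+r_3\geq2B>N_{-5}.
\]

\emph{The case $k=3$.} Here $\|h\|<A$. From $-(1+y)b\doteq xg+(1-x)h$ and \eqref{eq:yx} we get $2A>3B$. Since $p_{-8}=z_3-z_0-3a$, it follows that $N_{-8}>3A-2B>A+B>N_{-6}$.

\emph{The case $k=4$.} We have $N_{-6}\geq\psi(2b-z_1)>2B>N_{-5}$.

\emph{The case $k=5$.} We have $s\doteq(1-2x)a-(2y-1)b$ and $|1-2x|<2y-1$, so $\psi(s)<0$. Hence $N_{-10}>4B>N_{-8}$.

\emph{The case $k\geq6$ with $2\|s\|>B$.} By Lemma~\ref{lem:exc} and \eqref{eq:chain},
\[
 3B/2<\|g\|<\|c\|<A .
\]
Thus $N_{-12}\geq4\|c\|-r_2>\|g\|+3B>N_{-10}$, which excludes $k=7$.

For the other values of $k$, \eqref{eq:chain} requires $N_{-9}>N_{-8}$. The identity $-z_2\doteq(x+y-1)a-(1-y)c$ gives $r_2<xA<2xr_2$, so $x>1/2$. Next, $xs\doteq(2x-1)z_0-(y-x)b$ gives $x\|s\|\leq(x+y-1)B$, so $x+2y>2$. Therefore
\[
 -z_2\doteq(1-y)(2a-b)+(x+2y-2)a
\]
lies in $\pos(2a-b,a)$, which is contained in $\pos(2a-b,-z_0)$. Splitting $(2a-b)+(-z_0)=2a+(-z_2)$ gives
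\[
 N_{-8}\geq2A+r_2-r_0>2r_0+r_3\geq N_{-9}.
\]

We conclude that $k\geq6$ and $2\|s\|\leq B$. Since $s=z_4$ and $b=z_{-1}$, this is the assertion.
\end{proof}

\subsection{The generic case}\label{sec:generic}

We use the identities $1+\eta^{-1}=\eta^2$, $\eta^{-2}+\eta^{-3}=1$ and $1+\eta^{-4}=\eta$, and the following values, rounded to five places.
\[
\begin{array}{c|ccccccc}
j&1&2&3&4&5&6&10\\\hline
\eta^{-j}&0.75488&0.56984&0.43016&0.32472&0.24512&0.18504&0.06008
\end{array}
\]
Put $\Pi_n=\eta^{-n}(q_n+\eta q_{n-1}+\eta^{-1}q_{n-2})$. Since $1+\eta+\eta^{-1}=\eta^4$, we have
\begin{equation}\label{eq:Pi}
 \Pi_n-\Pi_{n-1}=\eta^{-n}\eps_n,\qquad q_n\geq\eta^{n-4}\Pi_n .
\end{equation}

We modify $\Pi_n$ so that ordinary losses are paid in advance. For each ordinary index $m$, use Lemma~\ref{lem:ordinary}(a) to write
\[
 -\eps_m=\sum_{j\in J(m)}\sigma_j,\qquad0\leq\sigma_j\leq\max(\eps_j,0).
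\]
We say that $m$ \emph{charges} the indices in $J(m)$; no index is charged twice. Define
\[
 \Psi_n=\Pi_n-\sum_{m>n}\ \sum_{j\in J(m),\,j\leq n}\eta^{-m}\sigma_j,\qquad e_n=\eta^n(\Psi_n-\Psi_{n-1}).
\]
Then $e_n=\eps_n$ if $n$ is exceptional, and $e_n=0$ if $n$ is ordinary. If $n$ is not slow, then $e_n=\eps_n$ when $n$ is not charged, and $e_n=\eps_n-\eta^{n-m}\sigma_n$ when it is charged by $m$. In both of these cases $e_n\geq\eta^{-3}\eps_n\geq0$. Thus $\Psi_n\leq\Pi_n$, and $\Psi$ decreases only at exceptional indices.

The next lemma estimates what is gained at an exit. We keep the notation of Section~\ref{sec:future} and write $U_j=q(u_j)$.

\begin{lemma}\label{lem:gain}
Let $3$ be exceptional, with exit $n$, and suppose that $\eps_n>0$. There is $i\in\{n+1,n+2\}$ such that $\Psi$ is nondecreasing on $[n-1,i]$ and $E=\eta^n(\Psi_i-\Psi_{n-1})$ satisfies one of the following:
\begin{enumerate}
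\item[(i)] $n\geq6$ and $E\geq U_{n-6}+\eta^{-4}q_{n-4}$;
\item[(ii)] $E\geq q_{n-4}+\eta^{-4}(q_{n+1}-q_n)$;
\item[(iii)] $E\geq\eta^2q_{n-4}-\eta^{-3}q_{n-2}$;
\item[(iv)] $n+2$ is slow and $E\geq\eta^{-3}q_{n-4}+\eta^{-2}U_{n-7}+q_{n-10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Delta=q_{n+1}-q_n$, and note that $q_{n-1}-q_{n-2}=U_{n-6}<q_{n-4}$. The two cases of Proposition~\ref{prop:exit} give
\[
 \text{(F)}\quad\eps_n\geq q_{n-4},\ \ \eps_{n+1}\geq\Delta;\qquad\qquad
 \text{(N)}\quad\eps_n=U_{n-6},\ \ \eps_{n+1}\geq q_{n-4}.
\]
If $n$ is not charged, take $i=n+1$. Then $E\geq\eps_n+\eta^{-4}\eps_{n+1}$, which gives (i) or (ii).

If $n$ is charged by $n+5$, then $\eps_{n+2}\geq q_{n-2}$ by Lemma~\ref{lem:ordinary}(b). With $i=n+2$ we obtain
\[
 E\geq(1-\eta^{-5})\eps_n+\eta^{-4}\eps_{n+1}+\eta^{-5}q_{n-2},
\]
which again gives (i) or (ii).

If $n$ is charged by $n+3$, then so is $n+1$. Take $i=n+1$. By Lemma~\ref{lem:ordinary}(c),
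\[
 E=\eps_n+\eta^{-1}\eps_{n+1}-\eta^{-3}(\sigma_n+\sigma_{n+1})\geq(1+\eta^{-1})q_{n-4}-\eta^{-3}q_{n-2},
\]
which is (iii).

Finally, let $n$ be charged by $n+2$, and take $i=n+1$. Proposition~\ref{prop:slow} gives $q_{n+1}<2q_{n-1}$, which rules out (N). Hence
\[
 \sigma_n\leq-\eps_{n+2}=2q_{n-1}-q_{n+1}\leq U_{n-6}-\Delta .
\]
As $n+3$ is not slow, $e_{n+1}\geq(1-\eta^{-3})\Delta$. Using $U_{n-6}=q_{n-4}-U_{n-7}$, we get
\[
 E\geq\eta^{-3}q_{n-4}+\eta^{-2}U_{n-7}+\Delta .
\]
To bound $\Delta$, note that $\Lambda/3\Lambda$ has $13$ nonzero classes up to sign. So there are $j<l$ in $[n-11,n+2]$ and a sign such that $w=(z_l\pm z_j)/3\in\Lambda$. Put $l'=\min(l,n+1)$. Since $q_{n+2}<2q_n$, we have $0<q(w)<q_{l'}$. Then \eqref{eq:record} gives $r_j\geq3r_{l'-1}-r_l>2r_n$. Thus $\|z_{n+1}-z_n\|<r_{n-11}$, and so $\Delta\geq q_{n-10}$.
\end{proof}

\begin{proposition}\label{prop:generic}
In the generic case, $q_j\geq0.298\,\eta^{j-20}$ for all $j\geq1$.
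\end{proposition}

\begin{proof}
Put $C=\eta^{-20}$. We have to show that
\begin{equation}\label{eq:goal}
 q_j\geq0.298\,C\eta^j .
\end{equation}
By \eqref{eq:Pi}, this holds whenever $\Pi_j\geq0.918\,C$, and hence whenever $\Psi_j\geq0.918\,C$. Call $i\geq20$ \emph{good} if $\Psi_i\geq C$ and \eqref{eq:goal} holds for all $j\leq i$.

Since $\sigma_j\leq q_j-q_{j-2}$, we have $\eta^{20}(\Pi_{20}-\Psi_{20})\leq\eta^{-1}(q_{20}+q_{19})$. Hence $\eta^{20}\Psi_{20}\geq q_{18}\geq1$, and $20$ is good. If $i$ is good and $i+1$ is not exceptional, then $i+1$ is good.

It remains to consider a good index followed by an exceptional one. We show that either some later index is good, or \eqref{eq:goal} holds at all later indices. Shift the numbering so that the exceptional index is $3$. This multiplies $\Pi$, $\Psi$ and $C$ by the same power of $\eta$. All inequalities below are homogeneous in the heights and $C$, so we take $C=1$.

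\emph{The loss.} The indices $4$ and $5$ are not slow, and $\eps_1,\eps_2,\eps_3\leq0$ by \eqref{eq:exc}. Hence $\Psi_3=\Pi_3$. If $\Psi_3\geq1$, then $3$ is good. Otherwise write
\[
 \Psi_3=1-\eta^{-3}d,\qquad0<d\leq\delta<\gamma .
\]
By \eqref{eq:exc} and \eqref{eq:goal}, $\alpha\geq0.298\,\eta^{-5}>0.073$. Therefore
\[
 \eta^3=d+\eta^3\Pi_3=d+\eta^7\alpha+\eta^6\gamma+\eta^4\delta\geq0.522+9.48\,d .
\]
It follows that $d<0.1902$, and so
\[
 \eta^{-3}d<0.082,\qquad\Psi_3>0.918,\qquad\alpha>0.38\,d .
\]
By \eqref{eq:u}, the numbers $U_{-2},\dots,U_3$ are at least $0.38d$, $2.38d$, $1.38d$, $2.76d$, $3.76d$, $4.14d$, respectively. The recurrence then gives
\begin{equation}\label{eq:U}
 U_j\geq1.38\,d\eta^j\quad(j\geq-1),\qquad U_j\geq1.78\,d\eta^j\quad(j\geq1).
\end{equation}
Until the exit, $\Psi_j=\Psi_3$ and \eqref{eq:goal} holds. If there is no exit, we are done. Let $n$ be the exit, and put $D=d\eta^{n-3}$, so that $\Psi_{n-1}=1-\eta^{-n}D$.

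\emph{The case $\eps_n>0$.} The index $i$ of Lemma~\ref{lem:gain} is good if $E\geq D$. We check this with \eqref{eq:U}. In case (i),
\[
 E\geq(1.38\,\eta^{-3}+1.78\,\eta^{-5})D>1.02\,D .
\]
Since $\eps_{n-2}\leq0$, we have $q_{n-2}<2q_{n-4}$. Thus in cases (ii) and (iii),
\[
 E\geq0.89\,q_{n-4}\geq0.89\cdot1.78\,\eta^{-1}D>D .
\]
In case (iv), the first two terms add up to at least $(2.76\,\eta^{-5}+0.38\,\eta^{-4})D$ if $n=5$, and to at least $(1.78\,\eta^{-4}+1.38\,\eta^{-6})D$ if $n\geq6$. Both bounds exceed $0.79\,D$. By \eqref{eq:goal}, the third term satisfies
\[
 q_{n-10}>0.0179\,\eta^n>0.21\cdot0.082\,\eta^n>0.21\,D .
\]
So $E\geq D$ in every case.

\emph{The case $\eps_n<0$.} By Proposition~\ref{prop:chain}, $n\geq10$, the index $n$ is exceptional, and $2r_{n+1}\leq r_{n-4}$. The vector $z_n+z_{n-1}=z_{n+1}+z_{n-4}$ is therefore not shorter than $z_{n+1}$. So the exit of $n$ is $n+2$. Propositions~\ref{prop:chain} and~\ref{prop:exit}, applied to $n$, show that $\eps_{n+2}>0$ and $q_{n+2}\geq q_{n+1}+q_n$. Moreover $\|z_{n+3}-z_{n+2}\|<r_{n-4}$, so
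\[
 q_{n+3}-q_{n+2}\geq q_{n-3},\qquad q_{n+3}\geq q_{n+1}+q_n+q_{n-3}=2q_{n+1}.
\]
Thus $n+4$ is not slow. Lemma~\ref{lem:gain}, applied to $n$, gives an index $i\in\{n+3,n+4\}$ for which (ii) or (iii) holds. Since $q_n=q_{n-2}+q_{n-4}$ and $q_{n-2}-q_{n-3}<q_{n-4}$, both alternatives imply
\[
 \eta^{n+2}(\Psi_i-\Psi_{n+1})\geq\eta q_{n-2}-\eta^{-3}q_{n-4}.
\]
The heights $\alpha',\gamma',\delta'$ attached to $n$ are $U_{n-7},U_{n-6},U_{n-8}$, and $\gamma'-\delta'=U_{n-9}$. Subtracting the loss at $n$ and using \eqref{eq:U}, we obtain
\begin{align*}
 \eta^n(\Psi_i-\Psi_{n-1})
 &\geq\eta^{-1}(2\alpha'+\gamma'+\delta')-\eta^{-5}(\alpha'+\gamma')-\delta'\\
 &\geq1.264\,\alpha'+0.264\,\gamma'+0.245\,(\gamma'-\delta')\\
 &\geq1.78\,(1.264\,\eta^{-4}+0.264\,\eta^{-3}+0.245\,\eta^{-6})D>1.01\,D .
\end{align*}
Hence $\Psi_i\geq1$.

We still have to check \eqref{eq:goal} for $n\leq j\leq i$. Since $\delta'<\alpha'$, the number
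\[
 \eta^{n-3}\Pi_{n-1}=\eta^4\alpha'+\eta^3\gamma'+\eta^2\delta'
\]
is at most $\eta q_n=\eta(3\alpha'+2\gamma'+\delta')$ and at most $q_{n+1}=4\alpha'+3\gamma'+2\delta'$. As $\Pi_{n-1}>0.918$, this settles $j=n$ and $j=n+1$. Finally, $\eta^{-2}\eps_{n+2}\geq\eta^{-2}q_{n-2}>\delta'$, so $\Pi_j\geq\Pi_{n-1}$ for $n+2\leq j\leq i$. Thus $i$ is good.
\end{proof}

\begin{remark}
Sections~\ref{sec:slow}--\ref{sec:generic} apply without change to the chain of minima of a lattice in a complex cubic field. The real embedding serves as the height and a complex embedding as the projection. Genericity is then automatic, and no nonzero vector has height zero. If Voronoi's algorithm reaches the fundamental unit $\epsilon_0>1$ with period $p$, we obtain $\epsilon_0\geq\eta^p$. This improves the bound $\epsilon_0>\tau^{p/2}$ of Williams~\cite{Williams}, and equality holds in $\mathbb Q(\eta)$.
\end{remark}

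\subsection{Removing the genericity assumption}\label{sec:remove}

Let the norm and $\theta$ be arbitrary, and return to the original numbering. Choose $n_0$ such that $3\dist(q_{n_0}\theta,L)$ is less than the norm of every nonzero vector of $L$, and fix $N\geq n_0$. This condition, and the property that $q_{n_0},\dots,q_N$ are best approximation denominators, amount to finitely many strict inequalities. They survive all sufficiently small changes of $\theta$ and of the norm.

We choose such a change that makes the data generic. For two independent elements of $\Z\times L$, the determinant of their projections is an affine function of $\theta$ that is not identically zero. Move $\theta$ off the countably many zero sets of these functions and off $\mathbb QL$. The projection is then injective on $\Lambda$. Choose an inner-product norm $|\cdot|$ that takes different values on any two projections that are neither equal nor opposite; only countably many hyperplanes of quadratic forms are excluded.

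As in \cite[Section~3.2]{MM}, where the device is credited to Marklof, we pass to the norm $\|\cdot\|+\xi|\cdot|$ with small $\xi>0$. It is strictly convex, because equality in its triangle inequality forces equality for $|\cdot|$. The third genericity condition holds for all but countably many $\xi$.

For the new data, number the best approximation denominators starting from $q_{n_0}$. The integer $q_N$ has index at least $N-n_0+1$ in this sequence. Proposition~\ref{prop:generic} gives
\[
 q_N\geq0.298\,\eta^{N-n_0-19}.
\]
Since $n_0$ does not depend on $N$, Theorem~\ref{thm:main} follows.

\section{Proof of Theorem~\ref{thm:sharp}}

We construct $\theta$ so that $\Lambda$ is a copy of $\mathcal O=\Z[\eta]$ and the best approximation vectors are eventually the powers of $\eta$. Recall that $\mathcal O$ is the ring of integers of the cubic field of discriminant $-23$, and that its positive units are the powers of $\eta$; see~\cite{DF}. Let $\mu\mapsto\mu'$ be a non-real embedding. The field norm of $\mu$ is $\mu|\mu'|^2$, and $|\eta'|=\eta^{-1/2}$. Identify $(\R^2,|\cdot|)$ isometrically with $\mathbb C$, and let $\ell_1,\ell_2$ be a basis of $L$.

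\begin{lemma}\label{lem:dense}
There are $\Z$-bases $\mu_1,\mu_2,\mu_3$ of $\mathcal O$ with $\mu_1'/\mu_2'$ arbitrarily close to $\ell_1/\ell_2$.
\end{lemma}

\begin{proof}
The image of $\mathcal O$ is dense in $\mathbb C$, since it contains the lattices $(\eta')^k(\Z+\Z\eta')$. Choose $\xi=k_0+k_1\eta+k_2\eta^2\in\mathcal O$ with $k_2\neq0$ and with $\xi'$ close to $\ell_1/\ell_2$. Let $M$ be a large multiple of $k_2$, and put
\[
 \mu_1=M\xi+1,\qquad\mu_2=M+\eta .
\]
In the basis $1,\mu_2,\eta^2$, the first and last coordinates of $\mu_1$ are $1+Mk_0-M^2k_1$ and $Mk_2$. They are coprime, so $\mu_1,\mu_2$ extend to a basis. Finally, $\mu_1'/\mu_2'\to\xi'$ as $M\to\infty$.
\end{proof}

Let $T$ be the real-linear map of $\mathbb C$ with $T\mu_1'=\ell_1$ and $T\mu_2'=\ell_2$. By Lemma~\ref{lem:dense}, we can make the ratio of its singular values as close to one as we wish. After multiplying the norm by a constant, we may thus assume that
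\begin{equation}\label{eq:T}
 |v|\leq\|Tv\|\leq\kappa_1|v|\quad(v\in\mathbb C),\qquad\kappa_1<\sqrt\eta .
\end{equation}
Put $\theta=T\mu_3'$, which is not in $\mathbb QL$. The map
\[
 \mu=m_1\mu_1+m_2\mu_2+q\mu_3\longmapsto(q,T\mu')
\]
identifies $\mathcal O$ with $\Lambda$. The height is a real-linear function of $(\mu,\mu')$, so
\[
 q(\mu)=\omega\mu+O(|\mu'|).
\]
Here $\omega\neq0$: otherwise the height would be a linear function of $\mu'$ vanishing at both $\mu_1'$ and $\mu_2'$. Changing the sign of $\mu_3$ if necessary, we assume that $\omega>0$. The heights $q(\eta^k)=\omega\eta^k+o(1)$ are then eventually increasing, and the norms $\|T(\eta')^k\|$ are strictly decreasing by \eqref{eq:T}.

Let $\mu$ correspond to a best approximation vector $z_n$ with $n$ large. Choose a large $k$ with $q(\eta^k)\leq q_n<q(\eta^{k+1})$. Then $0<\mu\leq(1+o(1))\eta^{k+1}$. Also $\|T\mu'\|\leq\|T(\eta')^k\|$, so $|\mu'|\leq\kappa_1\eta^{-k/2}$. Since $\eta^2<2$,
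\[
 0<\mu|\mu'|^2\leq(1+o(1))\,\eta\kappa_1^2<2 .
\]
Hence $\mu$ is a positive unit, say $\mu=\eta^j$. The vector $\eta^{j+1}$ has a smaller norm, so $q_{n+1}\leq q(\eta^{j+1})$. As $z_{n+1}$ is also a power of $\eta$, it equals $\eta^{j+1}$.

Thus $q_{n+3}=q_{n+1}+q_n$ for all large $n$, and $q_n^{1/n}\to\eta$. Together with Theorem~\ref{thm:main}, this gives $G(\|\cdot\|,L)=\eta$.

\end{document}
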